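\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\Rf}{\mathcal{R}_f}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diam}{\operatorname{diam}}

\title[Wild laminations are typical]{Hyperbolic leaves and wild laminations\\ are typical}
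\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahn, Lyubich and Rempe gave an example of a quadratic polynomial whose
Lyubich--Minsky lamination is not locally compact. We show that this behavior is
typical. It occurs for Lebesgue almost every real quadratic polynomial that is not
hyperbolic, and for almost every point of the boundary of the Mandelbrot set with
respect to harmonic measure. In both cases the regular leaf space has uncountably
many hyperbolic leaves that meet the Julia set.

We also prove that local compactness fails for \emph{every} rational map whose
postcritical set contains its Julia set.
\end{abstract}

\maketitle

\section{Introduction}

In their search for a counterpart of the hyperbolic $3$-manifold of a Kleinian group,
Lyubich and Minsky \cite{LM} attached to each rational map $f$ an \emph{affine orbifold
lamination} $\Af$. It is built from the parabolic leaves of the \emph{regular leaf
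space} $\Rf$, a space of backward orbits of $f$. (The definitions are recalled in
Section~\ref{sec:prelim}.) The measure theory developed for $\Af$ in \cite{KL} relies on
local compactness, which holds, for instance, when $f$ is hyperbolic.

Lyubich and Minsky asked whether $\Rf$ can have hyperbolic leaves other than those
coming from rotation domains, and whether $\Af$ must be locally compact
\cite[\S10, Questions 2 and 9]{LM}. Kahn, Lyubich and Rempe \cite{KLR}, who credit
Hubbard with a first example for the former question, settled both. They found a
quadratic polynomial with a hyperbolic leaf that meets the Julia set, and showed that
such a leaf destroys local compactness. Their examples, following an idea of
Rivera-Letelier, are tunings of polynomials whose postcritical set contains the Julia
set. In the other direction, Cabrera and Kawahira \cite{CK} showed that quadratic Siegel
polynomials of bounded type have no hyperbolic leaves apart from the obvious one.

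Our main result is that the wild behavior found in \cite{KLR} is the rule among
non-hyperbolic quadratic polynomials, for both of the usual measures on parameter space.

\begin{thm}[Typical quadratic polynomials]\label{thm:main}
Let $f(z)=z^2+c$. Then $\Rf$ contains uncountably many hyperbolic leaves that meet the
Julia set, and $\Af$ is not locally compact at any point,
\begin{enumerate}
\item for Lebesgue almost every $c\in\R$ such that $f$ is not hyperbolic, and
\item for almost every $c$ with respect to harmonic measure on the boundary of the
Mandelbrot set $\M$.
\end{enumerate}
\end{thm}

Thus, for almost every real $c$, the lamination $\Af$ is locally compact if and only if
$f$ is hyperbolic. By Jakobson's theorem \cite{J}, both alternatives have positive measure.

\begin{remark}
Almost all of these polynomials are Collet--Eckmann \cite{AM1,GS1,Sm}. So
Theorem~\ref{thm:main} includes the existence of a topologically Collet--Eckmann
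example, which was announced by Rivera-Letelier; see the remark after
\cite[Theorem 1.2]{KLR}.
\end{remark}

In the real case the postcritical set lies in a line, and the construction of
\cite{KLR} does not apply. Instead we detect hyperbolic leaves by the divergence of a
series, whose partial sums measure the nonlinearity of the iterates along a backward
orbit. The real orbits that we construct pass the critical point in such a way that this
series behaves like $\sum\pm1/k$, with bounded but oscillating partial sums.

Our second result holds in all degrees, and has no exceptional set of parameters. We
write $J(f)$ for the Julia set and $\PC(f)$ for the postcritical set.

\begin{thm}[Large postcritical sets]\label{thm:large}
Let $f$ be a rational map of degree at least two. Suppose that $J(f)\subset\PC(f)$, or
that some iterate of $f$ has a polynomial-like restriction whose straightening $g$
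satisfies $J(g)\subset\PC(g)$. Then $\Af$ is not locally compact at any point outside its
isolated leaves (of which there are at most four).
\end{thm}

The second alternative covers the tunings used in \cite{KLR}. Under the first,
\cite[Theorem 3.1]{KLR} provides hyperbolic leaves only over the Fatou set, and the
criterion for failure of local compactness given there does not apply to them. The
authors suggest that there should also be hyperbolic leaves that meet the Julia set.
Theorem~\ref{thm:main}(b) confirms this for typical quadratic polynomials. The general
case remains open, since our proof of Theorem~\ref{thm:large} does not produce a
hyperbolic leaf. It is an argument by contradiction, based on the growth of compositions
of entire functions.

\begin{cor}[Generic maps]\label{cor:generic}
In any holomorphic family of rational maps with marked critical points, the lamination
fails to be locally compact for a residual subset of the bifurcation locus.
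\end{cor}

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results that we take from the literature.
More on the objects involved can be found in \cite{LM,KLR}.

\subsection*{Basic definitions}
Let $f$ be a rational map of degree $d\ge2$. Its postcritical set $\PC(f)$ is the closure
of the union of the forward orbits of the critical values. We write $D_r(z)$ for the
Euclidean disk, $D_r:=D_r(0)$, and $M(r,g):=\max_{|z|\le r}|g(z)|$.

A \emph{branch} of $\psi^{-1}$ on a domain $V$ is a holomorphic map $\beta$ on $V$ with
$\psi\circ\beta=\id$; it is necessarily univalent. Branches \emph{persist}: if
$\psi_k\to\psi$ locally uniformly and $V$ is a disk, then $\psi_k\circ\beta\to\id$, so on
any smaller concentric disk the maps $\beta\circ(\psi_k\circ\beta)^{-1}$ are, for large
$k$, branches of $\psi_k^{-1}$ that converge to $\beta$.

\subsection*{The regular leaf space}
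A backward orbit is a sequence $\hat z=(z_0,z_{-1},\dots)$ with $f(z_{-n-1})=z_{-n}$. It
is \emph{unbranched} if $z_{-n}$ is not critical for any $n\ge1$. It is \emph{regular} if
the pullback of some neighborhood of $z_0$ along $\hat z$ meets the critical points only
finitely often. The regular orbits form the space $\Rf\subset\Ch^{\mathbb N}$, and its
path components are the \emph{leaves}. Each leaf $L(\hat z)$ is a Riemann surface, with
local charts $\pi_{-n}(\hat z)=z_{-n}$ for large $n$. Apart from lifts of Herman rings,
the leaves are simply connected. A leaf is \emph{parabolic} if it is isomorphic to $\C$,
and \emph{hyperbolic} otherwise. It \emph{meets the Julia set} if its image under $\pi_0$
does.

\subsection*{The lamination}
Let $\U$ be the space of nonconstant meromorphic functions on $\C$, with locally uniform
convergence. Let $\U^a$ be its quotient by the rescalings $\psi(w)\mapsto\psi(tw)$,
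$t\ne0$. A point $\hat z$ of a parabolic leaf, together with an isomorphism
$\phi:(\C,0)\to(L(\hat z),\hat z)$, determines a sequence
$([\pi_{-n}\circ\phi])_{n\ge0}$ in $\U^a$. The lamination $\Af$ is the closure of the set
of these sequences in the inverse limit of $\U^a$ under $\psi\mapsto f\circ\psi$. Keeping
every $k$-th entry identifies $\Af$ with $\mathcal A_{f^k}$. Since also
$\PC(f^k)=\PC(f)$, we may pass to iterates freely.

Let $E_B$ be the set of points that have only finitely many unbranched backward orbits.

\begin{prop}[{\cite[Lemma 2.3, Proposition 4.5, Corollary 4.4]{KLR}}]\label{prop:KLR}
\leavevmode
\begin{enumerate}
\item The set $E_B$ has at most four points. If $p\notin E_B$, then every open set that
meets $J(f)$ contains a non-critical point of some $f^l$ that is mapped to $p$ by $f^l$.
\item The isolated leaves of $\Af$ are the leaves of the repelling periodic points in
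$E_B$. Every other leaf is dense in the complement of the isolated leaves.
\item If some hyperbolic leaf of $\Rf$ meets the Julia set, then $\Af$ is not locally
compact at any point outside the isolated leaves.
\end{enumerate}
\end{prop}

Points of $E_B$ lie on critical orbits. Hence there are no isolated leaves when $f$ is a
quadratic polynomial whose finite critical point has an infinite orbit.

\subsection*{Auxiliary results}
If $\Phi(w)=w-Aw^2+\cdots$ is holomorphic and univalent on $D_R$, then Bieberbach's
inequality and the area theorem give
\begin{equation}\label{eq:area}
|A|\le\frac2R
\qquad\text{and}\qquad
\left|\frac1{\Phi(w)}-\frac1w-A\right|\le\frac{2|w|}{R^2}
\quad\text{for }0<|w|\le\frac R2 .
\end{equation}
Besides the theorems of Koebe, Montel, Landau and Zalcman \cite{Z}, we use the following.

\begin{itemize}
\item \emph{Shrinking lemma} \cite[Appendix 2]{LM}. Let $W$ be a disk that meets $J(f)$,
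and let $g_i$ be branches of $f^{-m_i}$ on $W$ with $m_i\to\infty$. Then the spherical
diameter of $g_i(U)$ tends to zero for every $U\Subset W$.
\item \emph{Ahlfors' five islands theorem} (see \cite{B}). Let $\psi\in\U$ be
transcendental. Given five Jordan domains in $\Ch$ with disjoint closures, $\psi^{-1}$
has a branch on at least one of them.
\item \emph{P\'olya's lemma} \cite{P}. There is an absolute constant $\kappa>0$ such that
$M(r,g\circ h)\ge M(\kappa M(r/2,h),g)$ for all entire $g$ and $h$ with $h(0)=0$.
\end{itemize}

\subsection*{Typical critical orbits}
Let $f(z)=z^2+c$, and let $\mu$ be a compactly supported ergodic invariant probability
measure with Lyapunov exponent $\chi=\int\log|f'|\,d\mu>0$. We call $x$ \emph{typical} if
\[
\frac1n\sum_{j<n}\delta_{f^j(x)}\to\mu\quad\text{weakly, and}\qquad
\frac1n\log|(f^n)'(x)|\to\chi .
\]
By the ergodic theorem, $\mu$-almost every point is typical.

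\begin{thm}[Typical critical values]\label{thm:typical}
\leavevmode
\begin{enumerate}
\item For Lebesgue almost every $c\in\R$ such that $f$ is not hyperbolic, $f$ has an
ergodic absolutely continuous invariant probability measure $\mu$ on $\R$ with positive
exponent, and $c$ is typical for $\mu$.
\item For almost every $c\in\partial\M$ with respect to harmonic measure, $c$ is typical
for the measure of maximal entropy $\mu$, whose exponent is $\log2$.
\end{enumerate}
\end{thm}

In (a), the existence of $\mu$ is due to Lyubich \cite{L2}, and the rest to Avila and
Moreira; see \cite{AM1} and \cite[Theorem B and Corollary 1.1]{AM2}. Part (b) comes from
the work of Graczyk and \'Swi\k{a}tek and of Smirnov. For the equidistribution see
\cite{GS1,Sm} and \cite[\S1.1]{GS3}, and for the exponent of the critical value see
\cite{GS2}.

In both cases $c\in J(f)$, because its exponent is positive. Hence $\mu$ is supported on
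$J(f)\subset\overline{D_2}$. The orbit of $c$ is infinite, because $\mu$ has no atoms.

\section{Construction of Hyperbolic Leaves}\label{sec:hyp}

In this section $f(z)=z^2+c$. We begin with a test for the type of a leaf.

Let $\hat x$ be a finite or infinite unbranched backward orbit in $\C$, and fix a number
$\rho_0\neq0$. Put
\[
\rho_n:=\frac{\rho_0}{(f^n)'(x_{-n})},\qquad
a_n:=\frac{\rho_n}{2x_{-n}},\qquad
S_n:=a_1+\dots+a_n,\qquad S_0:=0.
\]
At level $n$ we use the coordinate $w=(z-x_{-n})/\rho_n$. In these coordinates, the map
$f$ from level $n$ to level $n-1$ is $w\mapsto w+a_nw^2$. So for $n\le n'$, the local
inverse of $f^{n'-n}$ that takes $x_{-n}$ to $x_{-n'}$ has the form
\[
\Phi_{n,n'}(w)=w-(S_{n'}-S_n)w^2+\cdots .
\]

\begin{lem}[The nonlinearity series]\label{lem:series}
Let $\hat x$ be an infinite unbranched backward orbit in $\C$.
\begin{enumerate}
\item If $\hat x$ is regular and $L(\hat x)$ is parabolic, then $(S_n)$ converges.
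\item Let $0=n_1<n_2<\cdots$. Suppose that $(S_{n_k})$ is bounded and that
$\Phi_{n_k,n_{k+1}}$ extends holomorphically to $D_{R_k}$, where $\sum R_k^{-2}<\infty$.
Then $\hat x$ is regular.
\end{enumerate}
\end{lem}

Part (a) reflects the fact, from \cite[\S4]{LM}, that the affine structure of a parabolic
leaf is the limit of those defined by the charts $\pi_{-n}$.

\begin{proof}
(a) Let $\phi:(\C,0)\to(L(\hat x),\hat x)$ be an isomorphism, scaled so that
$(\pi_0\circ\phi)'(0)=\rho_0$. Consider the entire functions
\[
h_n:=\frac{\pi_{-n}\circ\phi-x_{-n}}{\rho_n}=w+b_nw^2+\cdots .
\]
Comparing coefficients in $\pi_0=f^n\circ\pi_{-n}$ gives $b_0=S_n+b_n$.

Fix $R$. By regularity and compactness, $h_n$ has no critical points in $\overline{D_R}$
for large $n$. For such $n$, the sets of pairs $w\ne w'$ in $\overline{D_R}$ with
$h_n(w)=h_n(w')$ are compact and decreasing. Their intersection is empty, since $\phi$ is
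injective. Thus $h_n$ is univalent on $D_R$ for large $n$, and $|b_n|\le2/R$ by
\eqref{eq:area}. Therefore $S_n\to b_0$.

(b) Let $C:=\max(1,\sup_k2/R_k)$, and let $u_1$ satisfy
$|u_1|\ge C+\sup_k|S_{n_k}|+2\sum_kR_k^{-2}$. Define
$u_{k+1}:=1/\Phi_{n_k,n_{k+1}}(1/u_k)$. By \eqref{eq:area} and induction, all $u_k$ are
defined and satisfy
\[
|u_k-u_1-S_{n_k}|\le2\sum_{j<k}R_j^{-2},\qquad |u_k|\ge C.
\]
Hence the maps $\Phi_{0,n_k}$ all extend to one disk around $0$. In other words, a
neighborhood of $x_0$ pulls back univalently along $\hat x$.
\end{proof}

Suppose from now on that $0$ belongs to $J(f)$ and has an infinite orbit. Let $W$ be a
disk. We call $v=f^m(0)\in W$, where $m\ge1$, a \emph{landing point} for $W$ if there is a
branch $g_v$ of $f^{-(m-1)}$ on $W$ with $g_v(v)=c$.

\begin{thm}[Maps with dense landing points]\label{thm:landing}
Suppose that there is a disk $W$ with one of the following properties.
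\begin{itemize}
\item[(R)] The parameter $c$ and the center of $W$ are real, and the landing points are
dense in $Y:=W\cap\R$.
\item[(C)] The set $Y:=W\cap J(f)$ is nonempty, and the landing points are dense in $Y$.
\end{itemize}
Then uncountably many hyperbolic leaves of $\Rf$ meet the Julia set.
\end{thm}

We first make some choices. In both cases $Y\subset J(f)$, and $Y$ has no isolated
points. In case (R), each $g_v$ is real and monotone on $Y$. After shrinking $W$, we can
assume that the landing points for which $g_v'$ has a given sign $s\in\{\pm1\}$ are dense
in $Y$. We discard all the others.

There are $y\in Y$ and $l\ge0$ with $f^l(y)=0$. In case (C) this holds because the
iterated preimages of $0$ are dense in $J(f)$. In case (R), all iterates of $f$ would
otherwise be monotone on $Y$. As $f$ has no wandering intervals \cite{MS}, every point of
$Y$ would then converge to a periodic orbit. This is impossible, since the critical orbit
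is dense in $Y$. Take $l$ minimal for $y$. Then $f^{-l}$ has a branch $\gamma$ near $0$
with $\gamma(0)=y$, and $\gamma$ is real in case (R). Finally, fix $r>0$ with
$D_{5r}(y)\subset W$.

\begin{lem}[Passing the critical point]\label{lem:pass}
Let $x_0,\dots,x_{-n}$ be an unbranched backward orbit with $x:=x_{-n}\in D_r(y)$. Let
$U\Subset W$ be a simply connected domain containing $x$, let
$z\in(Y\cap D_r(y))\setminus\overline U$, and let $\delta>0$. Then the orbit has two
different unbranched continuations to some level $n'>n$, each with the following
properties.
\begin{enumerate}
\item The branch of $f^{-(n'-n)}$ that takes $x$ to $x_{-n'}$ is defined on $U$ and maps
$U$ into $D_\delta(y)$. Moreover, $|\rho_{n'}|<\delta$.
\item $\displaystyle\left|S_{n'}-S_n-\frac{\rho_n}{4(x-z)}\right|\le\frac{|\rho_n|}{r}$.
\end{enumerate}
In case \textup{(R)}, if $x$ and $\rho_n$ are real and $s(x-z)>0$, then both
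continuations are real, and the two values of $\rho_{n'}$ have opposite signs.
\end{lem}

\begin{proof}
Let $v=f^m(0)\neq z$ run through a sequence of landing points that tends to $z$; then
$m\to\infty$. We show that every $v$ sufficiently far along this sequence will do.

By the shrinking lemma, $g_v\to c$ uniformly on $U$. Since $v\notin U$, the map $g_v$
omits $c$ on $U$. So the two branches $\pm\sqrt{g_v-c}$ of $f^{-m}$ exist on $U$, and they
tend to $0$ uniformly. Composing them with $\gamma$, we obtain two continuations to the
level $n':=n+m+l$. The composite branches tend to $y$ uniformly on $U$. By Cauchy's
estimate, $\rho_{n+m}\to0$ and $\rho_{n'}\to0$. This proves (a).

To prove (b), write
\[
S_{n'}-S_n=A+a_{n+m}+A',\qquad A:=S_{n+m-1}-S_n,\quad A':=S_{n'}-S_{n+m}.
\]
The map $\Phi_{n+m,n'}$ is $\gamma$ in rescaled coordinates, so it is defined on a disk
whose radius tends to infinity. Hence $A'\to0$ by \eqref{eq:area}. The map
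$\Phi:=\Phi_{n,n+m-1}$ is $g_v$ in rescaled coordinates, so it is univalent on $D_R$ with
$R:=4r/|\rho_n|$. The point $b:=(v-x)/\rho_n$ satisfies $|b|<R/2$. Since $g_v(v)=c$, its
image $\Phi(b)$ is the critical value $-1/(4a_{n+m})$ of $w+a_{n+m}w^2$. Now
\eqref{eq:area} gives
\[
|A|\le\frac2R,\qquad
\left|a_{n+m}+\frac1{4b}\right|=\frac14\left|\frac1{\Phi(b)}-\frac1b\right|\le\frac3{4R}.
\]
Also $-1/(4b)\to\rho_n/(4(x-z))$. So the left-hand side of (b) is at most
$11/(4R)+o(1)$, which is eventually less than $4/R=|\rho_n|/r$.

Under the hypotheses of the last claim we have $s(x-v)>0$, and hence $g_v(x)>g_v(v)=c$.
So both square roots are real. They give opposite values of $\rho_{n+m}$, and $\gamma'$
has constant sign near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landing}]
We construct uncountably many regular unbranched backward orbits of $x_0:=y$ for which
$(S_n)$ diverges. By Lemma~\ref{lem:series}(a) their leaves are hyperbolic. A leaf
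contains only countably many points over $y$, so the theorem follows.

\smallskip
\emph{Case} (R). Choose signs $\eps_k\in\{\pm1\}$, with $\eps_1=1$, such that the partial
sums of $\sum\eps_k/k$ are bounded but do not converge. We construct a real backward
orbit and levels $0=n_1<n_2<\cdots$ such that
\begin{equation}\label{eq:induction}
|x_{-n_k}-y|<\frac r2,\qquad |\rho_{n_k}|<\frac{2^{-k}r}{k},\qquad
\sign\rho_{n_k}=s\eps_k .
\end{equation}
For $k=1$, take $\rho_0:=sr/4$. Suppose that \eqref{eq:induction} holds for $k$, and write
$x=x_{-n_k}$ and $\rho=\rho_{n_k}$. Apply Lemma~\ref{lem:pass} with
\[
z:=x-\eps_kk\rho,\qquad U:=D_{k|\rho|/2}(x),\qquad \delta:=\frac{2^{-k-1}r}{k+1}.
\]
This is allowed, since $|z-y|<r$. We have $s(x-z)>0$, so exactly one of the two
continuations satisfies \eqref{eq:induction} for $k+1$, with $n_{k+1}:=n'$. By
construction, $\Phi_{n_k,n_{k+1}}$ is defined on $D_{k/2}$, and
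\[
\left|S_{n_{k+1}}-S_{n_k}-\frac{\eps_k}{4k}\right|\le2^{-k}.
\]
Thus $(S_{n_k})$ is bounded and divergent, and $\hat x$ is regular by
Lemma~\ref{lem:series}(b).

The signs $\eps_{2^j}$, $j\ge1$, can be changed at will, so there are uncountably many
admissible sign sequences. The pair of continuations at step $k$ can be chosen depending
only on $\eps_1,\dots,\eps_k$. Then different sequences give different orbits.

\smallskip
\emph{Case} (C). Put $\rho_0:=1$. Let $V\subset D_r(y)$ be a disk around $y$, so small
that $(Y\cap D_r(y))\setminus\overline V$ contains two points $z_1\neq z_2$. By Landau's
theorem there is $R_0>1$ such that every entire function $\Psi$ with $\Psi(0)=y$ and
$\Psi'(0)=1$ takes one of the values $z_1,z_2$ in $D_{R_0}$. Let $\delta:=r/(8R_0)$.

We construct levels $0<n_1<n_2<\cdots$ such that $V$ pulls back univalently to a domain
$U_k\subset D_\delta(y)$ at level $n_k$, and $|\rho_{n_k}|<\delta$. To obtain $n_1$, apply
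Lemma~\ref{lem:pass} with $n=0$, $U=V$ and $z=z_1$. Given $n_k$, write $x=x_{-n_k}$ and
$\rho=\rho_{n_k}$. The choice of $R_0$, applied to $\Psi(w)=f^{n_k}(x+\rho w)$, yields a
point $z\in D_{R_0|\rho|}(x)$ with $f^{n_k}(z)\in\{z_1,z_2\}$. Then $z\in Y\cap D_r(y)$,
and $z\notin\overline{U_k}$ because $f^{n_k}(z)\notin\overline V$.
Lemma~\ref{lem:pass}, with $U=U_k$, provides the level $n_{k+1}$, and
\[
|S_{n_{k+1}}-S_{n_k}|\ge\frac1{4R_0}-\frac\delta r=\frac1{8R_0}.
\]
So $(S_n)$ diverges, while $V$ pulls back univalently along $\hat x$. There are two
continuations at every step, and hence uncountably many such orbits.
\end{proof}

It remains to find dense landing points for the maps in Theorem~\ref{thm:typical}. The
first step is the standard construction of hyperbolic times (compare \cite{ABV}), which
we include for completeness.

\begin{lem}[Good times]\label{lem:good}
Let $f$ and $\mu$ be as in Theorem~\ref{thm:typical}. There are $r,\theta>0$ with the
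following property. Call $n$ \emph{good} for $x$ if there is a branch of $f^{-n}$ on
$D_r(f^n(x))$ that takes $f^n(x)$ to $x$ and has values in $D_{re^{-\theta n}}(x)$. Then
the good times of any typical point $x\in J(f)$ have positive upper density.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$ with $\log(1+\eps)<\chi$. For $\delta>0$, put
$\omega(z):=\min(1,|z|/\delta)$ and
\[
\varphi(z):=\log\frac{|2z|}{1+\eps}+2\log\omega(z).
\]
As $\log|z|$ is $\mu$-integrable, we can fix $\delta$ so small that
$2\theta:=\int\varphi\,d\mu>0$. Let $x_j:=f^j(x)$. The function $\varphi(z)-3\log|z|$ is
continuous, so the averages of $\varphi$ along the orbit $(x_j)$ converge to $2\theta$.
Also, $\varphi$ is bounded above on $J(f)$. By Pliss's lemma \cite[Lemma 3.1]{ABV}, there
is a set of times $n$ of positive upper density for which
\[
\sum_{j=1}^k\varphi(x_{n-j})\ge\theta k\qquad(1\le k\le n).
\]

Fix such a time $n$. Let $s_0:=r:=\eps\delta^2/4$ and
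$s_k:=(1+\eps)s_{k-1}/|2x_{n-k}|$. Then $s_k\le re^{-\theta k}\omega(x_{n-k})^2$. Since
$|x_{n-k}|\le2$, it follows that $s_{k-1}\le4s_k\le\eps|x_{n-k}|^2$. For
$|t|<\eps|z|^2$, the branch of the square root with value $z$ at $t=0$ satisfies
\[
\bigl|\sqrt{z^2+t}-z\bigr|\le(1+\eps)\frac{|t|}{|2z|}.
\]
Hence a branch of $f^{-1}$ maps $D_{s_{k-1}}(x_{n-k+1})$ into $D_{s_k}(x_{n-k})$ and takes
center to center. Composing these branches shows that $n$ is good.
\end{proof}

\begin{prop}[Landing points of typical maps]\label{prop:landing}
The maps in Theorem~\ref{thm:typical}\textup{(a)} satisfy condition \textup{(R)}, and
those in Theorem~\ref{thm:typical}\textup{(b)} satisfy condition \textup{(C)}.
\end{prop}

\begin{remark}
Together with Theorem~\ref{thm:landing} and Proposition~\ref{prop:KLR}(c), this proves
Theorem~\ref{thm:main}.
\end{remark}

\begin{proof}
Let $\nu$ be Lebesgue measure on $\R$ in case (a), and let $\nu:=\mu$ in case (b). Let
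$X\subset J(f)$ be the closure of $\{f^n(c):n\text{ is good for }c\}$. Since $X$ is closed
and the orbit of $c$ is equidistributed, Lemma~\ref{lem:good} gives $\mu(X)>0$. We have
$\mu\ll\nu$. So, by the Lebesgue--Besicovitch theorem, there is a typical point $x\in X$
that is a density point of $X$ with respect to $\nu$.

Let $k\to\infty$ along a sequence of good times for $x$ such that $f^k(x)$ converges to
some $y\in J(f)$. Let $h_k$ be the corresponding branch on $D_r(f^k(x))$. Put
$W:=D_{r/20}(y)$ and $B_k:=D_{t_k/8}(x)$, where $t_k:=r|h_k'(f^k(x))|\to0$. By Koebe's
theorems,
\[
h_k(W)\subset h_k\bigl(D_{r/16}(f^k(x))\bigr)\subset B_k\subset
h_k\bigl(D_{r/2}(f^k(x))\bigr)
\]
for large $k$.

On $B_k$, the map $f^k$ changes ratios of $\nu$-measures by a bounded factor. In case (a)
this follows from Koebe's theorem, since $h_k$ is real. In case (b), the Jacobian of
$f^k$ with respect to $\mu$ is the constant $2^k$. As the measures $\nu(f^k(B_k))$ are
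bounded, we conclude that
\[
\nu\bigl(f^k(B_k\setminus X)\bigr)\to0 .
\]

Now let $O\subset W$ be an open set that meets $\R$ in case (a), or $J(f)$ in case (b).
Then $\nu(O)>0$, so $h_k(O)$ meets $X$ for large $k$. Being open, $h_k(O)$ contains a
point $f^n(c)$ with $n$ good for $c$. If $k$ is so large that $\diam B_k<r$, then
$h_k(W)\subset D_r(f^n(c))$. Composing the two branches shows that $f^{n+k}(c)\in O$ is a
landing point for $W$.
\end{proof}

\section{Large Postcritical Sets and Local Compactness}\label{sec:large}

To prove Theorem~\ref{thm:large}, we translate local compactness into a property of a
single meromorphic function. (For a related description of $\Af$ by rescaling limits, see
\cite{Ka}.) Let $f$ be a rational map of degree $d\geq 2$, and let $p\in\C$ be a repelling
fixed point with multiplier $\lambda$. Its Poincar\'e function
\[
\sigma(w):=\lim_{n\to\infty}f^n(p+\lambda^{-n}w)
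\]
is transcendental and satisfies $f(\sigma(w))=\sigma(\lambda w)$. The leaf of $p$ in $\Af$
consists of the points
\[
\hat\sigma^\xi:=\bigl([u\mapsto\sigma(\lambda^{-j}(\xi+u))]\bigr)_{j\ge0},\qquad\xi\in\C.
\]

Let $V\subset\C$ be a bounded simply connected domain, and let $a\in V$. For a branch
$\beta$ of $\sigma^{-1}$ on $V$, put
\[
\sigma_\beta(w):=\sigma\bigl(\beta(a)+\beta'(a)w\bigr),
\qquad\text{so that }\sigma_\beta(0)=a,\quad\sigma_\beta'(0)=1.
\]
By Koebe's theorem, all $\sigma_\beta$ map a fixed neighborhood of $0$ into $V$. We say
that $\sigma$ is \emph{tame over $V$} if the $\sigma_\beta$ form a normal family in $\C$.
Again by Koebe's theorem, this does not depend on the base point $a$.

\begin{lem}[Two normality criteria]\label{lem:normal}
\leavevmode
\begin{enumerate}
\item Let $F_k$ be rational maps that converge, locally uniformly in $\C$, to a
nonconstant function $F$. Let $q_k$ be meromorphic in $\C$. If $(F_k\circ q_k)$ is
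normal, then so is $(q_k)$.
\item Let $\Q$ be a family of entire functions that is uniformly bounded near $0$, and
let $a\ne b$. Suppose that for each $r$, the number of points of $D_r$ where
$Q\in\Q$ takes the value $a$ or $b$ is bounded independently of $Q$. Then $\Q$ is locally
uniformly bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise, by Zalcman's lemma, $q_k(z_k+r_kw)$ converges along a subsequence to some
$h\in\U$, where $(z_k)$ is bounded and $r_k\to0$. Then $F_k(q_k(z_k+r_kw))$ converges to
the nonconstant function $F\circ h$ away from the poles of $h$. But normality of
$(F_k\circ q_k)$ forces all such limits to be constant.

(b) Fix $r$ and a sequence in $\Q$. Along a subsequence, the $a$-points and $b$-points in
$D_r$ accumulate only on a finite set. By Montel's theorem, a further subsequence
converges locally uniformly on the rest of $D_r$. The limit is finite because of the
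bound near $0$. By the maximum principle, this subsequence is bounded on $D_{r/2}$.
\end{proof}

\begin{prop}[Local compactness implies tameness]\label{prop:tame}
Suppose that $p\notin E_B$, and that $\Af$ is locally compact at some point outside the
isolated leaves. Then $\sigma$ is tame over every bounded simply connected domain $V$
that meets $J(f)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:KLR}(b), there is $w\in\C$ such that $\hat\sigma^w$ has a compact
neighborhood $\mathcal N$ in $\Af$. Choose $\delta$ such that $\sigma$ is bounded and
univalent on $D_\delta$, and let $W:=\sigma(D_\delta)$. We first show that $\sigma$ is
tame over $W$.

Let $\beta$ be a branch of $\sigma^{-1}$ on $W$. Then $h:=\beta\circ\sigma$ is univalent
on $D_\delta$, and $\sigma\circ h=\sigma$. Let $N$ be so large that
$w_N:=\lambda^{-N}w\in D_{\delta/2}$, and put
\[
\xi:=\lambda^Nh(w_N),\qquad
H(u):=\lambda^N\,\frac{h(w_N+\lambda^{-N}u)-h(w_N)}{h'(w_N)} .
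\]
The map $H$ is univalent on $D_{|\lambda|^N\delta/2}$, with $H(0)=0$ and $H'(0)=1$. Hence
$H\to\id$ locally uniformly as $N\to\infty$, uniformly in $\beta$. For $0\le j\le N$ we
have
\[
\sigma\bigl(\lambda^{-j}(\xi+h'(w_N)H(u))\bigr)
=f^{N-j}\bigl(\sigma(h(\lambda^{-N}(w+u)))\bigr)
=\sigma\bigl(\lambda^{-j}(w+u)\bigr).
\]
It follows that $\hat\sigma^\xi\to\hat\sigma^w$ as $N\to\infty$, uniformly in $\beta$. Fix
$N$ such that $\hat\sigma^\xi\in\mathcal N$ for all $\beta$.

Take $a:=\sigma(w_N)$ as the base point of $W$. Then the $N$-th entry of $\hat\sigma^\xi$
is $[\sigma_\beta]$. So these classes lie in a compact subset of $\U^a$. The space $\U$ is
metrizable and the projection $\U\to\U^a$ is open. Hence every sequence $(\beta_k)$ has a
subsequence for which $\sigma_{\beta_k}(t_k\,\cdot)$ converges to some $\psi\in\U$, for
suitable $t_k\ne0$. Differentiating at $0$ gives $t_k\to t:=\psi'(0)$. If $t$ were zero,
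then $\psi$ would be constant, because the $\sigma_\beta$ are uniformly bounded near $0$.
So $t\ne0$ and $\sigma_{\beta_k}\to\psi(\cdot/t)$. Thus $\sigma$ is tame over $W$.

Now consider $V$. By Proposition~\ref{prop:KLR}(a), some iterate of $f$ has an inverse
branch that maps a neighborhood of $p$ into $V$. Precomposing with inverse branches that
fix $p$, we obtain a branch $\gamma:W\to V$ of some $f^{-l}$. Take $\gamma(a)$ as the base
point of $V$. If $\beta$ is a branch of $\sigma^{-1}$ on $V$, then
$\tilde\beta:=\lambda^l\,\beta\circ\gamma$ is a branch on $W$, and
$\sigma_{\tilde\beta}(u)=f^l(\sigma_\beta(\gamma'(a)u))$. By Lemma~\ref{lem:normal}(a),
$\sigma$ is tame over $V$.
\end{proof}

The next proposition is the main step. A dense postcritical set lets us insert a critical
point into any pullback, but we cannot prevent it from falling into a given disk. We
therefore follow many disks at once, and continue with one that was missed. The supply of
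disks is renewed by the five islands theorem, which was also used in the proof of
\cite[Proposition 4.5]{KLR}.

\begin{prop}[Failure of tameness]\label{prop:wild}
If $J(f)\subset\PC(f)$, then there are arbitrarily small disks, centered in $J(f)$, over
which $\sigma$ is not tame.
\end{prop}

\begin{proof}
Suppose not. Choose distinct points $a_1,\dots,a_{2d+7}\in J(f)\cap\C$ and $\eps>0$ such
that the disks $D_{4\eps}(a_i)$ have disjoint closures and $\sigma$ is tame over each
$V_i:=D_\eps(a_i)$. Let $\K$ be the closure of the set of all $\sigma_\beta$, where
$\beta$ is a branch on some $V_i$, with base point $a_i$. Then $\K$ is compact, and it is
nonempty by the five islands theorem. Every $\psi\in\K$ satisfies
$\psi(0)\in\{a_1,\dots,a_{2d+7}\}$ and $\psi'(0)=1$.

By the definition of $\sigma$, every $\psi\in\K$ is a locally uniform limit
\begin{equation}\label{eq:approx}
\psi=\lim_{k\to\infty}F_k,\qquad F_k=f^{n_k}\circ\Lambda_k,
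\end{equation}
where the $\Lambda_k$ are affine and $n_k\to\infty$. For each $j$, the sequence
$(f^{n_k-j}\circ\Lambda_k)_k$ is normal by Lemma~\ref{lem:normal}(a). So $\psi$ factors as
$f^j\circ\psi_j$ for every $j$, and hence is transcendental.

Consequently, $\psi^{-1}$ has a branch on $D_{4\eps}(a_i)$ for all but at most four
indices $i$. Branches persist and $\K$ is compact, so there is $R>1$ with the following
property. For every $\psi\in\K$ there are $2d+3$ indices $i$ for which $\psi^{-1}$ has a
branch
\begin{equation}\label{eq:branches}
\beta_i:D_{3\eps}(a_i)\to D_R\qquad\text{with}\qquad 1/R<|\beta_i'(a_i)|<R .
\end{equation}

Let $\Sc$ be the set of entire functions $q$ with $|q(0)|\le R$ and
$1/R\le|q'(0)|\le R$ such that no branch of $q^{-1}$ on $D_{R+1}$ takes $q(0)$ to $0$.

\medskip
\emph{Step 1: For every $\psi\in\K$ there is $q\in\Sc$ with $\psi\circ q\in\K$.}

Take $F_k$ as in \eqref{eq:approx}. For large $k$, the branches \eqref{eq:branches} give
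rise to branches $\beta_{i,k}:D_{2\eps}(a_i)\to D_R$ of $F_k^{-1}$ with
$\beta_{i,k}\to\beta_i$. Fix such a $k$ for the moment.

The disk $B:=\Lambda_k(D_R)$ contains preimages of the points $a_i$ under $f^{n_k}$, so it
meets $J(f)\subset\PC(f)$. Let $m\ge1$ be minimal such that $f^m(\zeta)\in B$ for some
critical point $\zeta$. Then $B$ contains no critical value of $f^{m-1}$. Hence there is a
branch $g$ of $f^{-(m-1)}$ on $B$ that takes $f^m(\zeta)$ to $f(\zeta)$. Let $B'$ be the
component of $f^{-1}(g(B))$ that contains $\zeta$.

The $2d+3$ univalent maps $g\circ\Lambda_k\circ\beta_{i,k}$ have disjoint images, and $f$
has at most $2d-2$ critical values. So five of these images contain no critical value.
Since $f(B')=g(B)$, the corresponding five maps lift to univalent maps
\[
\eta_i:D_{2\eps}(a_i)\to B',\qquad f^m\circ\eta_i=\Lambda_k\circ\beta_{i,k}.
\]
The five Jordan domains $\eta_i(V_i)$ have disjoint closures. So $\sigma^{-1}$ has a
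branch $\tau$ on one of them; fix this index $i$. Then
$\beta:=\lambda^{n_k+m}\,\tau\circ\eta_i$ is a branch of $\sigma^{-1}$ on $V_i$. Put
\[
h_k(w):=\sigma\bigl(\lambda^{-n_k-m}(\beta(a_i)+\beta'(a_i)w)\bigr),\qquad
q_k:=\Lambda_k^{-1}\circ f^m\circ h_k .
\]
Then $h_k(0)=\eta_i(a_i)\in B'$, and
\[
F_k\circ q_k=\sigma_\beta\in\K,\qquad q_k(0)=\beta_{i,k}(a_i),\qquad
q_k'(0)=\beta_{i,k}'(a_i).
\]

No branch $\alpha$ of $q_k^{-1}$ on $D_R$ takes $q_k(0)$ to $0$. Otherwise
$h_k\circ\alpha\circ\Lambda_k^{-1}$ would be a branch of $f^{-m}$ on $B$ whose image meets
$B'$. This image is a whole component of $f^{-m}(B)$, so it would contain the critical
point $\zeta$, which is absurd.

Now let $k\to\infty$. After passing to a subsequence, $i$ is constant and $F_k\circ q_k$
converges to some $\tilde\psi\in\K$. By Lemma~\ref{lem:normal}(a), we can also assume that
$q_k$ converges to a meromorphic function $q$. We have $q(0)=\beta_i(a_i)\in D_R$ and
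$q'(0)=\beta_i'(a_i)$. Away from the poles of $q$ we have $\psi\circ q=\tilde\psi$. As
$\psi$ is transcendental and $\tilde\psi$ is meromorphic, $q$ has no poles. A branch of
$q^{-1}$ on $D_{R+1}$ taking $q(0)$ to $0$ would persist to a branch of $q_k^{-1}$ on
$D_R$ taking $q_k(0)$ to $0$. So there is none, and $q\in\Sc$.

\medskip
\emph{Step 2: As $r\to\infty$, we have $M(r,q-q(0))/r\to\infty$ uniformly for $q\in\Sc$.}

Otherwise there are $q_k\in\Sc$ and $r_k\to\infty$ with $M(r_k,q_k-q_k(0))=O(r_k)$. By
Cauchy's estimates, a subsequence of $(q_k)$ converges locally uniformly to a nonconstant
affine map. The inverse of this map persists on $D_{R+1}$, contrary to the definition of
$\Sc$.

\medskip
\emph{Step 3: The contradiction.}

Let $\Q$ be the set of entire functions $Q$ with $Q(0)=0$ and $Q'(0)=1$ such that
$\phi\circ Q\in\K$ for some $\phi\in\U$. It contains the identity. By compactness, the
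elements of $\K$ are univalent on a common neighborhood of $0$, and have uniformly bounded
valence on each disk $D_r$. The elements of $\Q$ inherit both properties. By Koebe's
theorem and Lemma~\ref{lem:normal}(b),
\[
0<M^*(r):=\sup_{Q\in\Q}M(r,Q)<\infty\qquad\text{for all }r>0.
\]
Put $C:=1+R\,M^*(R+1)$. By Step 2, we can fix $r\ge R$ such that
\[
\kappa\,M(r/2,q-q(0))\ge2Cr+R\qquad\text{for all }q\in\Sc,
\]
where $\kappa$ is the constant in P\'olya's lemma.

Let $Q\in\Q$, with $\phi\circ Q\in\K$. By Step 1, there is $q\in\Sc$ such that
$G:=Q\circ q$ satisfies $\phi\circ G\in\K$. Then $G'(0)\ne0$, and $(G-G(0))/G'(0)$ belongs
to $\Q$. We have $|G(0)|\le M^*(R)$, and $|G'(0)|\le R\,M^*(R+1)$ by Cauchy's estimate.
Therefore
\[
M(r,G)\le C\,M^*(r).
\]
On the other hand, P\'olya's lemma and the Schwarz lemma give
\[
M(r,G)\ge\max_{|w-q(0)|\le2Cr+R}|Q(w)|\ge M(2Cr,Q)\ge2C\,M(r,Q).
\]
Taking the supremum over $Q$, we obtain $2M^*(r)\le M^*(r)$, a contradiction.
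\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Suppose first that $J(f)\subset\PC(f)$. Choose a repelling periodic point
$p\in\C\setminus E_B$, and pass to an iterate that fixes it. The claim now follows from
Propositions~\ref{prop:tame} and~\ref{prop:wild}.

In the second case, the straightening theorem \cite{DH} provides a quasiconformal
conjugacy $h$ from $g$ to an iterate of $f$, defined near the filled Julia set of $g$.
Restrict $h$ to an open neighborhood $\Omega$ of this set with
$g^{-1}(\Omega)\subset\Omega$. We may assume that $h(\Omega)$ is a bounded subset of $\C$.
Choose a repelling periodic point $\tilde p$ of $g$ with $p:=h(\tilde p)\notin E_B$. After
passing to iterates, $\tilde p$ and $p$ are repelling fixed points, and
$h\circ g=f\circ h$ on $g^{-1}(\Omega)$. Let $\tilde\lambda,\lambda$ be their multipliers
and $\tilde\sigma,\sigma$ their Poincar\'e functions.

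Near $0$, the map $H:=\sigma^{-1}\circ h\circ\tilde\sigma$ satisfies
$H(\tilde\lambda w)=\lambda H(w)$. This equation extends $H$ to a quasiconformal
homeomorphism of $\C$. If $\tilde\sigma(w)\in\Omega$, then
$\tilde\sigma(\tilde\lambda^{-j}w)\in g^{-1}(\Omega)$ for all $j\ge1$. Hence
\[
\sigma\circ H=h\circ\tilde\sigma\qquad\text{on }\tilde\sigma^{-1}(\Omega).
\]

By Proposition~\ref{prop:wild}, there is a disk $\tilde V\Subset\Omega$, with center
$\tilde a\in J(g)$, over which $\tilde\sigma$ is not tame. Pick
$\tilde b\in\tilde V\setminus\{\tilde a\}$, and let $V$, $a$, $b$ be the images of
$\tilde V$, $\tilde a$, $\tilde b$ under $h$. Note that $a\in J(f)$. Suppose that $\Af$ is
locally compact at a point outside the isolated leaves. Then $\sigma$ is tame over $V$, by
Proposition~\ref{prop:tame}.

Let $\tilde\beta$ be a branch of $\tilde\sigma^{-1}$ on $\tilde V$. Then
$\beta:=H\circ\tilde\beta\circ h^{-1}$ is a continuous right inverse of $\sigma$ on $V$,
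and hence a branch. By Koebe's theorem,
\[
|\tilde\beta(\tilde b)-\tilde\beta(\tilde a)|\asymp|\tilde\beta'(\tilde a)|
\qquad\text{and}\qquad|\beta(b)-\beta(a)|\asymp|\beta'(a)|,
\]
with constants independent of $\tilde\beta$. Since $H$ is quasisymmetric, for each $r$
there is $r'$, independent of $\tilde\beta$, such that
\[
H\bigl(D_{r|\tilde\beta'(\tilde a)|}(\tilde\beta(\tilde a))\bigr)\subset
D_{r'|\beta'(a)|}(\beta(a)).
\]
So $\tilde\sigma_{\tilde\beta}$ takes the values $\tilde a,\tilde b$ at no more points of
$D_r$ than $\sigma_\beta$ takes the values $a,b$ in $D_{r'}$. The latter number is
uniformly bounded, because the $\sigma_\beta$ form a normal family without constant
limits. The functions $\tilde\sigma_{\tilde\beta}$ are entire and uniformly bounded near
$0$. By Lemma~\ref{lem:normal}(b), $\tilde\sigma$ is tame over $\tilde V$, a contradiction.
\end{proof}

Finally, Corollary~\ref{cor:generic} follows from the well-known fact (compare \cite{L1})
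that a generic map in the bifurcation locus has a critical orbit that is dense in its
Julia set. We recall the argument.

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Let $(f_t)$ be the family. Its bifurcation locus is the union of finitely many closed
sets, one for each marked critical point $\zeta(t)$. The set $X$ belonging to $\zeta$
consists of the parameters near which the functions $t\mapsto f_t^n(\zeta(t))$ do not form
a normal family. It suffices to show that $J(f_t)\subset\PC(f_t)$ on a residual subset of
$X$.

Let $p(t)$ be a repelling periodic point of period at least three that depends
holomorphically on $t$ in a ball $T$. Countably many pairs $(T,p)$ account for all such
periodic points of all the maps $f_t$. For $j\geq1$, consider the set of $t\in X\cap T$
for which the orbit of $\zeta(t)$ comes within spherical distance less than $1/j$ of
$p(t)$. This set is open in $X\cap T$, and we claim that it is dense. By Montel's theorem,
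applied to three points of the cycle, any point of $X\cap T$ can be approximated by
parameters $t$ with $f_t^n(\zeta(t))=p(t)$ for some $n$. This relation does not hold
identically on $T$, since $T$ meets $X$. As $p(t)$ is repelling, these parameters lie in
$X$, which proves the claim.

Thus, for $t$ in a residual subset of $X$, the set $\PC(f_t)$ contains all repelling
periodic points of period at least three, and hence contains $J(f_t)$. Now apply
Theorem~\ref{thm:large}.
\end{proof}

\end{document}
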